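\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\cS{\mathcal S}

\title{Exact Lehmer constants for some free products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine L\"uck's four Lehmer constants, in terms of the classical one, for every infinite free product of copies of $\Z$ and $\Z_2$ that has torsion. We also show that $2/\sqrt3$ is the least Fuglede--Kadison determinant, other than a one-variable Mahler measure, of an integer polynomial in non-commuting variables with non-zero constant term.
\end{abstract}

\maketitle

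\section{Introduction}

For a group $G$, a matrix $A$ over $\C[G]$ acts as a bounded operator between finite sums of copies of $\ell^2(G)$. Let $\tr$ denote the sum of the identity coefficients of the diagonal entries, and let $\mu_A$ be the spectral measure of $A^*A$ for this trace. The {\it Fuglede--Kadison determinant} of $A$ is
\[ M_G(A)=\exp\Big(\tfrac12\int_{(0,\infty)}\log\lambda\,d\mu_A(\lambda)\Big). \]
We call $A$ {\it nonsingular} if it is square and injective. When $G$ is finite, $M_G(f)^{|G|}$ is the absolute value of the group determinant of a nonsingular $f\in\Z[G]$. When $G=\Z$, $M_G(f)$ is the Mahler measure $M(f)$.

We call a number {\it classical} if it equals $M(p)$ for some non-zero $p\in\Z[z]$. Classical numbers are algebraic integers. Let $\Lambda_0$ be the infimum of those exceeding $1$. Lehmer \cite{Le} found that $\Lambda_0\le1.17628\ldots$ and asked whether $\Lambda_0>1$. Smyth \cite{Sm} proved the optimal bound $M(p)\ge1.32471\ldots$ for non-reciprocal $p$.

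Lind \cite{Lind} extended Lehmer's problem to compact abelian groups, and Dasbach and Lal\'\i n \cite{DL} studied the measure over non-abelian groups. L\"uck \cite{Lu} defined the {\it Lehmer constant}
\[ \Lambda(G)=\inf\{M_G(A): A\text{ a matrix over }\Z[G],\ M_G(A)>1\}. \]
His variants $\Lambda^w(G)$, $\Lambda_1(G)$ and $\Lambda_1^w(G)$ allow only nonsingular matrices, only elements, and only nonsingular elements. Our problem is to find the values of these constants. L\"uck showed for example that $\Lambda^w(\Z_n)=2^{1/n}$ for the cyclic group of odd order $n$, and that
\[ \Lambda^w(\Z^d)=\Lambda_1(\Z^d)=\Lambda_1^w(\Z^d)=\Lambda_0. \]
He left $\Lambda(\Z)$ open, suggesting the value $\sqrt{\Lambda_0}$. For the free group $F$ on $x,y$, Ben Aribi \cite{BA} computed
\begin{equation}\label{BA} M_F(1+x+y)=2/\sqrt3=1.15470\ldots, \end{equation}
an upper bound for all four constants of $F$.

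We know of no evaluation of these constants for a non-amenable virtually free group. We give one for $\Z*\Z_2$ and its relatives in Section \ref{torsion}. In Section \ref{free} we show that \eqref{BA} is extremal among polynomials with non-zero constant term. We prove nothing new about $\Lambda_0$ itself.

We shall use the following standard facts \cite[Theorems 3.14 and 13.3]{LuB}. The determinant is multiplicative on products of nonsingular matrices, and on the diagonal blocks of a nonsingular block triangular matrix with square diagonal blocks. It is unchanged by taking adjoints or enlarging the group. Restriction to a subgroup of index $n$ raises it to the $n$th power. It is at least $1$ for integer matrices over a free group. Throughout,
\[ c:=\log(2/\sqrt3). \]

\section{Two examples}

Write the infinite dihedral group as $D_\infty=\langle z,s: s^2=1,\ szs=z^{-1}\rangle$. Restriction to $\langle z\rangle$ gives the dihedral formula of \cite{BP,MP},
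\[ M_{D_\infty}\big(u(z)+sv(z)\big)^2=M\big(u(z)u(z^{-1})-v(z)v(z^{-1})\big), \]
whenever the polynomial on the right is non-zero. Let $g(z)=g(z^{-1})$ be a non-zero integer Laurent polynomial. Taking $v=g-1$ and $u=g-z$, that polynomial is $(2-z-z^{-1})g$. So $M(g)^{1/2}$ is the determinant of a nonsingular element. By Smyth's theorem such $g$ suffice to compute $\Lambda_0$, and hence
\begin{equation}\label{dihedral} \Lambda_1^w(D_\infty)\le\sqrt{\Lambda_0}. \end{equation}

Next let $G=\Z*\Z_2=\langle x,s:s^2=1\rangle$. The elements $x$ and $y=sxs$ freely generate a subgroup of index $2$, over which $1+s+x$ becomes $\left(\begin{smallmatrix}1+x&1\\1&1+y\end{smallmatrix}\right)$. Elimination reduces this to $(1+x)(1+y)-1=x(1+x^{-1}+y^{-1})y$. Thus $1+s+x$ is nonsingular, and by \eqref{BA}
\begin{equation}\label{example} M_G(1+s+x)=(4/3)^{1/4}=1.07456\ldots. \end{equation}

\section{Free products with torsion}\label{torsion}

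\begin{theorem}\label{Ttors}
Let $G$ be a free product of copies of $\Z$ and $\Z_2$, and $A$ a matrix over $\Z[G]$. Then either $M_G(A)^2$ is classical or $M_G(A)\ge(4/3)^{1/4}$.
\end{theorem}

The constant is optimal by \eqref{example}, since $2/\sqrt3$ is not an algebraic integer.

\begin{corollary}\label{Ctors}
If such a group $G$ has torsion and is not $\Z_2$ or $D_\infty$, then
\[ \Lambda(G)=\Lambda^w(G)=\Lambda_1(G)=\Lambda_1^w(G)=\min\big\{\sqrt{\Lambda_0},\,(4/3)^{1/4}\big\}. \]
For $D_\infty$ all four constants equal $\sqrt{\Lambda_0}$.
\end{corollary}

If $\Lambda_0$ has its conjectured value $1.17628\ldots$, the minimum is $(4/3)^{1/4}$.

\section{Free groups}\label{free}

Let $F$ be the free group on $x_1,\ldots,x_d$.

\begin{theorem}\label{Tpoly}
Let $A$ be a square matrix of integer polynomials in the non-commuting variables $x_1,\ldots,x_d$, with $\det A(0)\ne0$. Then either $M_F(A)$ is classical or $M_F(A)\ge2/\sqrt3$.
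\end{theorem}

This is optimal by \eqref{BA}. For arbitrary matrices we obtain a smaller constant.

\begin{theorem}\label{Tfree}
Let $A$ be a non-zero matrix over $\Z[F]$.

\noindent(a) If $M_F(A)<\sqrt2$, then deleting the zero rows and columns of $A$ leaves a nonsingular matrix.

\noindent(b) Either $M_F(A)$ is classical or $M_F(A)\ge(4/3)^{1/4}$.
\end{theorem}

Part (a) with $d=1$ gives $\Lambda(\Z)=\Lambda^w(\Z)$, which answers L\"uck's question about $\Z$.

\begin{corollary} $\Lambda(\Z)=\Lambda_0$. \end{corollary}

We have not been able to decide whether (b) holds with $2/\sqrt3$, so the exact constants of $F$ itself remain open for $d\ge2$.

\section{Systems of lattices on graphs}

We shall bound determinants from below by heights. Let $X$ be a finite-dimensional space over a number field $k$. Give it a Hermitian norm at each infinite place, and the norm defined by a fixed lattice at each finite place. A subspace $S$ with basis $s_1,\ldots,s_l$ has {\it height}
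\[ h(S)=\sum_\nu n_\nu\log|s_1\wedge\cdots\wedge s_l|_\nu,\qquad n_\nu=[k_\nu:\Q_\nu]/[k:\Q]. \]
For $k=\Q$ this is a logarithmic covolume, and quotient lattices have $h(S/T)=h(S)-h(T)$. At an infinite place we also allow $|\cdot|_\nu$ to be a weighted geometric mean of finitely many Hermitian norms.

\begin{lemma}\label{height}
(a) Only finitely many subspaces have height below a given bound.

\noindent(b) $h(S+T)+h(S\cap T)\le h(S)+h(T)$.

\noindent(c) If $X_1,X_2,X_3$ are pairwise complementary $l$-dimensional subspaces of $Q$, then
\[ h(Q)\le\tfrac23\sum h(X_i)-lc. \]
\end{lemma}

\begin{proof}
Part (a) is Northcott's theorem, and (b) holds place by place by the Hadamard--Fischer inequality. For (c), choose bases $(a_{ij})_j$ of $X_i$ with $a_{1j}+a_{2j}+a_{3j}=0$, and let $\omega_i$ be their exterior products. Up to sign, $\omega=\omega_i\wedge\omega_{i'}$ is the same for all $i\ne i'$. So $|\omega|^3\le\prod|\omega_i|^2$ at every finite place.

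For a Hermitian norm we use a case of Ball's form of the Brascamp--Lieb inequality \cite{Ba}. Take unit vectors $u_1,u_2,u_3\in\R^2$ with sum zero. Put $B_i=u_i\otimes I_l$, so that $\sum B_iB_i^*=\frac32I$. Define $J$ by $J(u_i\otimes e_j)=a_{ij}$, and let $H=J^*J$. Concavity of the logarithm gives
\[ \log\det H=\tfrac23\sum\tr\big(B_i^*(\log H)B_i\big)\le\tfrac23\sum\log\det(B_i^*HB_i). \]
Here $\det H=(4/3)^l|\omega|^2$ and $\det(B_i^*HB_i)=|\omega_i|^2$. Now sum over the places.
\end{proof}

By (b), for $S\cap T=0$ the quantity $I(S,T):=h(S)+h(T)-h(S\oplus T)$ is non-negative and increases with $S$ and $T$.

Let $\Gamma$ be a finite bipartite graph of valence at most $3$, with vertex classes $\Gamma_0$ and $\Gamma_1$. A {\it system} $\F$ on $\Gamma$ consists of finite-dimensional spaces $\F_v,\F_e$ for the vertices and edges, and maps $\iota=\iota_{e,v}:\F_e\to\F_v$ for $v\in e$. These are Friedman's sheaves on graphs \cite{Fr}. Put
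\[ \chi(\F)=\sum\dim\F_v-\sum\dim\F_e. \]
A system with $\chi=0$ is {\it semistable} if all its subsystems have $\chi\ge0$. It is {\it stable} if it is non-zero and all its proper non-zero subsystems have $\chi\ge1$. The semistable systems form an abelian category of finite length whose simple objects are the stable ones \cite{Ki}.

Suppose that $\F$ is complex, has $\chi=0$, and has chosen bases. Take free generators $x_e$. Let $\partial$ be the matrix with $(v,e)$ block $\iota_{e,v}$ for $v\in\Gamma_0$, and $x_e\iota_{e,v}$ for $v\in\Gamma_1$. It acts as the boundary map of $\F$ on copies of the universal covering tree. Put
\[ m_\eta(\F)=\tfrac12\tr\log(\partial\partial^*+\eta),\qquad m(\F)=\lim_{\eta\downarrow0}m_\eta(\F). \]
If $m(\F)$ is finite, then $\partial$ is nonsingular with determinant $e^{m(\F)}$. Counting von Neumann dimensions then shows that $\F$ is semistable. Moreover $m(\F)=m(\cS)+m(\F/\cS)$, in adapted bases, for any subsystem $\cS$ with $\chi(\cS)=0$.

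A system can be pushed forward along an immersion of graphs by taking direct sums over the fibres. This preserves $m$, since on covering trees it produces a direct sum of copies of the same operator.

A {\it metric} $q$ is a family of positive definite Hermitian forms $q_v,q_e$. It is {\it contracting}, or {\it isometric}, if every $\iota$ has norm at most $1$, or is an isometric embedding. Put
\[ \Delta(q)=\tfrac12\sum\log\det q_e-\tfrac12\sum\log\det q_v. \]
The next lemma rests on a block form of the Floquet formula of Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BB}, and we follow their proof by differentiation. Compare the capacity formula of Mai and Speicher \cite{MS} for semicircular elements.

\begin{lemma}\label{bethe}
For each $\eta>0$ there is a contracting metric $q$ with $\Delta(q)\le m_\eta(\F)$ and $\sum\tr q_v=\tr(\partial\partial^*+\eta)^{-1}$. For an edge $e=vw$ and $\xi\in\F_e$ of standard norm $1$, it satisfies
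\begin{equation}\label{near} \big|\,|\iota_{e,v}\xi|_q-|\iota_{e,w}\xi|_q\big|\le1. \end{equation}
\end{lemma}

\begin{proof}
Work on the tree, and let $q_v$ be the diagonal block of $(\partial\partial^*+\eta)^{-1}$ at $v$. Then \eqref{near} follows from $\partial^*(\partial\partial^*+\eta)^{-1}\partial\le1$ and the triangle inequality.

Let $g$ be the corresponding block at $v$ when the edge $e=vw$ is deleted from the tree, and put $a_{e,v}=\iota^*g\iota$. Writing $a=a_{e,v}$ and $b=a_{e,w}$, Schur complements give
\begin{equation}\label{schur} q_v^{-1}=\eta+\sum_{e=vw}\iota_{e,v}(1+a_{e,w})^{-1}\iota_{e,v}^*, \end{equation}
\begin{equation}\label{par} \iota_{e,v}^*q_v\iota_{e,v}=(1+b)-(1+b)(1+a+b)^{-1}(1+b). \end{equation}
We claim that, summing over $\Gamma$,
\[ 2m_\eta=\sum_v\log\det q_v^{-1}+\sum_e\log\frac{\det(1+a)\det(1+b)}{\det(1+a+b)}. \]
Use \eqref{schur} to regard the right side as a function of $\eta$ and the $a_{e,v}$. By \eqref{par}, varying $b$ changes the term at $v$ by $-\tr\big(((1+b)^{-1}-(1+a+b)^{-1})\,db\big)$. It changes the term at $e$ by the opposite amount. The total derivative in $\eta$ is therefore $\sum\tr q_v$, which is also the derivative of $2m_\eta$. The difference of the two sides tends to $0$ as $\eta\to\infty$, proving the claim.

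Now take $q_e=((1+a)^{-1}+(1+b)^{-1})^{-1}$. This is \eqref{par} with $a$ increased to $1+a$, so $q$ is contracting. Since $\det q_e=\det(1+a)\det(1+b)/\det(2+a+b)$, we have $\Delta(q)\le m_\eta$.
\end{proof}

For a real vector $t=(t_e)$, let $\F(t)$ be obtained by multiplying $\iota_{e,v}$ by $e^{t_e}$ whenever $v\in\Gamma_1$.

\begin{lemma}\label{compact}
Let $\F$ be stable. The contracting metrics on the systems $\F(t)$, with $t$ bounded and $\Delta$ bounded above, form a relatively compact set of metrics up to a common scalar factor.
\end{lemma}

\begin{proof}
Take a sequence of such metrics. Pass to a subsequence in which $t$ and the orthonormal eigenbases converge. We may also assume that the logarithms of all the eigenvalues fall into clusters $\mu_j+O(1)$, $1\le j\le r$, with $\mu_{j+1}-\mu_j\to\infty$. By contraction, the limiting eigenvectors of the first $j$ clusters span a subsystem $\cS_j$. Summation by parts gives
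\[ 2\Delta=\sum_{j<r}(\mu_{j+1}-\mu_j)\chi(\cS_j)+O(1). \]
Stability forces $r=1$.
\end{proof}

A {\it derivation} of $\F$ is a family of linear operators $\delta_v,\delta_e$ on its spaces with $\delta_v\iota-\iota\delta_e=\tau_{e,v}\iota$ for some scalars $\tau_{e,v}$. We call $\F$ {\it rigid} if all its spaces are non-zero, all its maps are injective, and every derivation has just one eigenvalue on each space. If these eigenvalues are $\mu_v,\mu_e$, then $\tau_{e,v}=\mu_v-\mu_e$.

Isometric metrics need not exist, but they do exist on average. The proof imitates the fact that the Ronkin function of a polynomial is locally affine off its amoeba.

\begin{lemma}\label{mix}
Let $\F$ be stable and rigid, with $m(\F)$ finite, on a connected graph with first Betti number at least $2$. There are finitely many vectors $t_j$, isometric metrics $q_j$ on $\F(t_j)$, and weights $w_j>0$ with
\[ \sum w_j=1,\qquad\sum w_jt_j=0,\qquad\sum w_j\Delta(q_j)\le m(\F). \]
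\end{lemma}

\begin{proof}
Put $R_\eta(t)=m_\eta(\F(t))$ and $R(t)=m(\F(t))$. For complex $t$ these depend only on the real part. Along a complex line with coordinate $z$, writing $\partial'=d\partial/dz$,
\[ 2\frac{d^2R_\eta}{dz\,d\bar z}=\eta\tr\big((\partial^*\partial+\eta)^{-1}\partial'^*(\partial\partial^*+\eta)^{-1}\partial'\big). \]
This lies between $0$ and $\eta\|\partial'\|^2\tr(\partial\partial^*+\eta)^{-2}$. So the $R_\eta$ are convex. Their decreasing limit $R$ is finite at $0$, hence finite and continuous everywhere, and the convergence is locally uniform.

Let $T$ be the set of $t$ for which $\F(t)$ has an isometric metric with $\Delta\le R(t)$. It is closed by Lemma \ref{compact}. Suppose that $\tr(\partial\partial^*+\eta)^{-1}\to\infty$ along a sequence $(t_n,\eta_n)$ with $t_n\to t$. Then $\eta_n\to0$. Divide the metrics of Lemma \ref{bethe} by this trace, and take a limit by Lemma \ref{compact}. By \eqref{near}, the two ends of each edge induce the same form on $\F_e$ in the limit. Replacing $q_e$ by that form does not increase $\Delta$, so $t\in T$.

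Off $T$, therefore, $\tr(\partial\partial^*+\eta)^{-1}$ is locally bounded, uniformly in $\eta$. Hence $\eta\tr(\partial\partial^*+\eta)^{-2}$ is locally bounded there, and tends to $0$ by dominated convergence. Thus $R$ is locally affine off $T$.

If $0\in T$ we are done. Otherwise let $\Omega$ be the component of the complement of $T$ containing $0$. Its boundary lies in $T$, and $R$ is affine on its closure. So it suffices to show that $0$ is in the convex hull of the boundary of $\Omega$. If not, separation shows that $\Omega$ contains an open half-space. It then contains a line $t_0+\R\tau$ with $\tau$ not a coboundary, since the coboundaries have codimension at least $2$.

For each $n$ choose contracting metrics on $\F(t_0\pm n\tau)$ with $\Delta\le R(t_0\pm n\tau)+1$. Join them by $q(s)=q(0)e^{2s\delta}$, $|s|\le n$, where the $\delta_v,\delta_e$ are self-adjoint for $q(0)$. By the three lines theorem $q(s)$ is contracting on $\F(t_0+s\tau)$. Also $\Delta(q(0))\le R(t_0)+1$. After rescaling the two end metrics, $q(0)$ stays in a compact set and $\delta$ has total trace $0$.

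Put $N=1+\|\delta\|$, and pass to a subsequence with $q(0)$ convergent, $\delta/N\to\delta'$ and $1/N\to\epsilon$. Let $\tau_{e,v}$ be $\tau_e$ for $v\in\Gamma_1$ and $0$ otherwise. Then $e^{s(\delta'_v+\epsilon\tau_{e,v})}\iota\,e^{-s\delta'_e}$ is bounded for $s\in\R$. As $\delta'$ is self-adjoint, this forces
\[ \delta'_v\iota-\iota\delta'_e=-\epsilon\tau_{e,v}\iota. \]
If $\epsilon=0$, then $\delta'$ is an endomorphism of norm $1$ and trace $0$, contrary to Schur's lemma. If $\epsilon>0$, rigidity makes $\tau$ a coboundary, again a contradiction.
\end{proof}

An {\it integral} system is a system over $\Q$ with a lattice in each space, these being respected by the maps. We compute $m$ and $\Delta$ in lattice bases, so that
\[ \Delta=\sum h(\F_e)-\sum h(\F_v). \]
Subsystems and quotients inherit lattices and contracting metrics, and this sum is additive for them whatever the value of $\chi$. The next lemma uses the Stuhler--Grayson filtration of a lattice \cite{Gr}.

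\begin{lemma}\label{HN}
Every contracting metric on a semistable integral system has $\Delta\ge0$, and so $m\ge0$. If the system is stable, there are $\mu_-,\mu_+$ with $\mu_+-\mu_-\le\Delta$ such that
\[ h(S)\ge\mu_-\dim S,\qquad h(X/S)\le\mu_+\dim(X/S) \]
for every subspace $S$ of every space $X$ of the system.
\end{lemma}

\begin{proof}
By Lemma \ref{height}, $h(S)-\mu\dim S$ has a largest minimiser $X^\mu$ among the subspaces of $X$. The minimum is concave and piecewise linear in $\mu$, with slope $-\dim X^\mu$. Let $S=\F_e^\mu$, $T=\F_v^\mu$ and $S_0=S\cap\iota^{-1}T$. The map $S/S_0\to\F_v/T$ is an injective integral contraction, so
\[ h(T+\iota S)-h(T)\le h(S/S_0)\le\mu\dim(S/S_0). \]
Hence $\iota S\subseteq T$, and the $X^\mu$ form a subsystem $\F^\mu$. Integrating the slopes gives $\Delta=\int_\R\chi(\F^\mu)\,d\mu$. Now take $\mu_-=\sup\{\mu:\F^\mu=0\}$ and $\mu_+=\inf\{\mu:\F^\mu=\F\}$.
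\end{proof}

Let $\Theta$ be the graph with two vertices $v_0,v_1$ joined by edges $1,2,3$. The {\it mirror} $\F^\dagger$ of a system on $\Theta$ is obtained by exchanging the vertices. We call $\F$ {\it directed} if the maps $\F_3\to\F_{v_0}$ and $\F_1\oplus\F_2\to\F_{v_1}$ are bijective.

A bi-infinite geodesic in the covering tree {\it carries} a sequence of vectors in its edge spaces if consecutive vectors have the same image at their common vertex. A stable system is {\it elementary} if one of its maps is not injective, or if some periodic geodesic carries a non-zero sequence. None of these notions depends on lattices.

\begin{proposition}\label{main}
Let $\F$ be a stable integral system on $\Theta$ with $m(\F)<c$. If $\F$ is elementary, then $e^{m(\F)}$ is classical. Otherwise $m(\F)\ge c/2$, and $\F$ is neither directed nor isomorphic over $\Q$ to $\F^\dagger$.
\end{proposition}

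\section{Proof of Proposition \ref{main}}

Suppose first that a non-zero $\xi\in\F_e$ is killed at one end of $e$. Together with its other image it spans a subsystem with $\chi\le0$, which must be $\F$. Then $e^{m(\F)}$ is a positive integer, hence classical. So we assume that all the maps are injective.

At a vertex $v$ we write $V=\F_v$, and $E_1,E_2,E_3$ for the images of the edge spaces. On other graphs a missing edge has $E_i=0$. Put
\[ L_v=\sum h(E_i)-2h(V). \]
A system with injective maps is {\it split} if
\begin{equation}\label{split} V\longrightarrow V/E_1\oplus V/E_2\oplus V/E_3 \end{equation}
is bijective at every vertex. Then $V$ is the direct sum of the three {\it strands} $E_i\cap E_j$, and each $E_i$ is the sum of two of them.

\medskip
\noindent{\bf Step 1.} $\F$ is split.
\medskip

Replacing $V$ by $E_2+E_3$, and $E_1$ by its intersection with this, gives a non-zero subsystem with $\chi\le0$. So $V=E_2+E_3$, and likewise for the other pairs. Put
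\[ N=E_1\cap E_2\cap E_3,\qquad U=\sum_{i<j}E_i\cap E_j,\qquad U_i=E_i\cap U,\qquad Q=V/U. \]
By the modular law $U_i=\sum_{j\ne i}E_i\cap E_j$, and the images $X_i$ of the $E_i$ in $Q$ are pairwise complementary. Let $l_v$ be their dimension. We have
\[ U_1+U_2=U=(U_1\cap U_2)+U_3,\qquad U_1\cap U_2\cap U_3=N. \]
Hence $\sum\dim E_i-2\dim V=\dim N-l_v$. As $\chi=0$, we may put $K=\sum_v\dim N=\sum_vl_v$. The system is split if $K=0$, so suppose that $K\ge1$.

By Lemma \ref{bethe} there is a contracting metric with $\Delta<c$. Lemma \ref{height}(b) gives $\sum h(U_i)\ge2h(U)+h(N)$ and $h(E_i)-h(U_i)\ge h(X_i)$. With Lemma \ref{height}(c),
\[ L_v\ge h(N)+\sum h(X_i)-2h(Q)\ge h(N)-\tfrac13\sum h(X_i)+2l_vc. \]
Define $g$ by $Kg=\sum_v\big(\frac13\sum h(X_i)-h(N)\big)$. Contraction gives
\begin{equation}\label{K} 2\Delta\ge\sum_vL_v\ge K(2c-g). \end{equation}
Since $h(X_i)\le h(\F_i/\iota^{-1}U_i)$, Lemma \ref{HN} gives $g\le\mu_+-\mu_-\le\Delta<c$. So \eqref{K} is impossible for $K\ge2$.

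If $K=1$, let $\cS$ be the subsystem consisting of the line $N$ alone. Let $\cS'\supseteq\cS$ be obtained from $\F$ by replacing $V,E_i$ by $U,U_i$ at the vertex with $l_v=1$. Both have $\chi=1$, so stability of $\F$ makes $\cS'/\cS$ semistable. Adding the contributions of $\cS$, $\cS'/\cS$ and $\F/\cS'$, and using Lemma \ref{HN},
\[ \Delta\ge-h(N)+0+\sum h(X_i)-h(Q)\ge g+c. \]
Adding \eqref{K} gives $3\Delta\ge3c$, a contradiction.

\medskip
\noindent{\bf Step 2.} Each vertex lattice is the direct sum of its intersections with the strands, and each edge lattice maps onto the sum of two of these.
\medskip

For any split complex system, let $\kappa_v$ be the absolute determinant of \eqref{split}, the volume forms being those given by the bases. Put
\[ \rho=m-\tfrac12\sum\log\kappa_v. \]
This is independent of the bases and is preserved by push-forward along immersions.

A subsystem $\cS$ has $\sum_{e\ni v}\dim\cS_e\le2\dim\cS_v$ at each vertex, because \eqref{split} is injective. If $\chi(\cS)=0$ these are equalities, so $\cS$ and the quotient are split, and $\rho$ is additive.

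Let $\omega_1,\omega_2,\omega_3$ be exterior products of bases of the strands at $v$. For a norm $q$ on $V$ put
\[ L_v(q)=\sum_{i<j}\log|\omega_i\wedge\omega_j|_q-2\log|\omega_1\wedge\omega_2\wedge\omega_3|_q. \]
This is non-negative by the Hadamard--Fischer inequality. For a contracting metric,
\begin{equation}\label{local} \sum_vL_v(q)\le2\Delta(q)-\sum_v\log\kappa_v, \end{equation}
with equality if $q$ is isometric. Lemma \ref{bethe} now gives $\rho\ge0$.

For our integral system, $\kappa_v$ is the order of the cokernel of the map \eqref{split} formed with the lattices. Since $\frac12\sum\log\kappa_v\le m(\F)<\frac12\log2$, these maps are isomorphisms. This proves Step 2, and shows that $m(\F)=\rho(\F)$.

\medskip
\noindent{\bf Step 3.} If $\F$ is elementary, then $e^{m(\F)}$ is classical.
\medskip

Let $\ell$ be a periodic geodesic whose space $Y$ of carried sequences is non-zero, and let $\gamma$ generate its stabiliser. Then $Y$ defines a system with bijective maps on the circle $\ell/\langle\gamma\rangle$, whose push-forward maps to $\F$.

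This map is injective. Otherwise take a relation, with as few terms as possible, among non-zero vectors carried by distinct translates of $\ell$ through one vertex. Each vector lies in a strand, and by minimality they all lie in the same one. So the translates use the same two edges, and the relation passes to both neighbouring vertices. Continuing, the translates coincide, a contradiction.

The image has $\chi=0$, so it is $\F$. By Step 2, $\gamma$ is an automorphism of the lattice in $Y$. Computing $\rho$ on the circle gives $e^{m(\F)}=M(\det(z-\gamma|_Y))$.

\medskip
From now on $\F$ is not elementary. Choose a stable subsystem $\cS$ of $\F\otimes\overline\Q$. It remains stable over $\C$. Let $k$ be a number field over which it, and the finitely many objects constructed from it below, are defined. Let $\bar\rho(\cS)$ be the average of $\rho(\sigma\cS)$ over the embeddings $\sigma:k\to\C$. By Step 2, $\bar\rho(\cS)\le m(\F)$.

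\medskip
\noindent{\bf Step 4.} $\cS$ is canonically the push-forward of a split system along an immersion $\Gamma\to\Theta$. That system has heights which are preserved by all its maps and satisfy
\begin{equation}\label{budget} \sum_{v\in\Gamma}L_v\le2\bar\rho(\cS). \end{equation}

The commutator of two derivations of $\cS$ is a traceless endomorphism, hence zero. Decompose each space into the joint generalised eigenspaces of all derivations. Each $\iota$ takes eigenspaces into eigenspaces, and distinct ones into distinct ones. So they form a system on a graph immersed in $\Theta$, again stable and split. Repeat this until no space decomposes.

The result is a rigid system on a graph $\Gamma$. The graph is connected by stability, and has valence at least $2$ because the system is split. It is not a circle: a periodic geodesic which carries a non-zero sequence over $k$ also carries one over $\Q$. So Lemma \ref{mix} applies at each infinite place, and there we use $\prod_j|\cdot|_{q_j}^{w_j}$. The maps preserve this quantity because $\sum w_jt_j=0$. At the finite places we restrict the lattice norms of $\F$, which the maps preserve by Step 2.

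Now compute $L_v$ place by place in bases of the strands. The finite places contribute $0$ by Step 2. At an infinite place apply \eqref{local} to each twisted system. Twisting by $t$ adds $\sum_et_e\dim\cS_e$ to $\sum\log\kappa_v$, where $\cS_e$ now denotes an edge space on $\Gamma$. These terms average to $0$, and \eqref{budget} follows.

\medskip
\noindent{\bf Step 5.} Every $L_v$ is non-negative, and some $L_v$ is at least $c$. Hence $m(\F)\ge\bar\rho(\cS)\ge c/2$.
\medskip

If $P,P',P''$ are the strands at $v$, then Lemma \ref{height}(b), applied to $P+P'$ and $P+P''$, gives
\[ L_v\ge I(P,P'+P'')\ge I(P,P')\ge0. \]
We now argue as in Kneser's proof of the unique orthogonal decomposition of a lattice \cite{Kn}. Choose a line $X=k\xi$ of least height among all lines in all the edge spaces. At an end $v$ of its edge, write $\xi=\alpha+\beta$ according to the two strands $P,P'$ of that edge.

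If both components are non-zero, they span lines of height at least $h(X)$. Lemma \ref{height}(c) then gives
\[ L_v\ge I(k\alpha,k\beta)\ge c+\tfrac13\big(h(k\alpha)+h(k\beta)-2h(X)\big)\ge c. \]
Otherwise $X$ passes with the same height into another edge at $v$, and we repeat at the far end of that edge. There are only finitely many lines of least height. If the process never stopped it would become periodic, and $\F$ would be elementary.

\medskip
\noindent{\bf Step 6.} $\F$ is neither directed nor isomorphic to its mirror.
\medskip

Suppose that we can arrange
\begin{equation}\label{balance} \sum_{v\in\Gamma_0}L_v=\sum_{v\in\Gamma_1}L_v. \end{equation}
Then Step 5 makes both sums at least $c$, and \eqref{budget} gives the contradiction $m(\F)\ge c$.

If $\F$ is directed, then since it is split, $\F_3$ maps bijectively to both vertex spaces. The same holds for $\cS$. So the edges of $\Gamma$ lying over edge $3$ match $\Gamma_0$ with $\Gamma_1$, and matched vertex spaces have equal heights. Each edge has one end in each class, and \eqref{balance} follows.

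If $\F\cong\F^\dagger$, then $\F\otimes\overline\Q$ also contains a copy of $\cS^\dagger$. When $\cS^\dagger\not\cong\cS$ their sum is direct, and Step 5 gives $m(\F)\ge\bar\rho(\cS)+\bar\rho(\cS^\dagger)\ge c$. Otherwise let $\theta:\cS\to\cS^\dagger$ be an isomorphism. It respects the canonical decomposition of Step 4, and so induces an automorphism of $\Gamma$ exchanging $\Gamma_0$ and $\Gamma_1$. The function $\frac12(h+h\circ\theta)$ is preserved by the maps, and satisfies Lemma \ref{height}, \eqref{budget} and \eqref{balance}. Step 5 applies to it, and the proof is complete. \qed

\section{Proofs for Section \ref{free}}

\begin{proof}[Proof of Theorem \ref{Tfree}(a)]
By Linnell \cite{Li}, $\C[F]$ lies in a division ring of operators affiliated with its von Neumann algebra, and rank over this ring is von Neumann rank. Let $A_1$ be a nonsingular submatrix of $A$ of maximal size, and let $B$ consist of the columns of $A$ that meet it. Then $AA^*\ge BB^*$, and these operators have the same support. So $M_F(A)\ge M_F(B)$.

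Suppose that a non-zero row of $A$ misses $A_1$. Its part in $B$ is $b=yA_1$, where the row $y$ has an entry $y_j\ne0$. Replacing the $j$th row of $A_1$ by $b$ gives a nonsingular integer matrix $A_2$. The determinant extends multiplicatively to affiliated operators with integrable $\log^+$ \cite{HS}, and these include $A_1^{-1}$. By monotonicity and Jensen's inequality,
\begin{align*}
M_F(B)^2&\ge M_F(A_1^*A_1+b^*b)=M_F(A_1)^2M_F(1+yy^*)\\
&\ge M_F(A_1)^2\big(1+M_F(y_j)^2\big)=M_F(A_1)^2+M_F(A_2)^2\ge2.
\end{align*}
This contradicts $M_F(A)<\sqrt2$. Taking adjoints deals with the columns.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Tpoly} and \ref{Tfree}(b)]
By (a) we may take $A$ nonsingular. The embedding $x_i\mapsto x^iy^i$ reduces us to two generators $x,y$. Now use Higman's linearisations
\[ B+CD\ \leadsto\ \begin{pmatrix}B&C\\-D&I\end{pmatrix},\qquad B+Cx^{-1}\ \leadsto\ \begin{pmatrix}B&C\\-I&xI\end{pmatrix}, \]
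and the same for $y^{-1}$. They preserve $M_F$, and bring $A$ to the form $A_1x+A_2y+A_3$ with $n\times n$ integer matrices $A_i$. In Theorem \ref{Tpoly} only the first is needed, and then $\det A_3\ne0$.

Define an integral system on $\Theta$ by
\[ \F_1=\F_2=\F_3=\F_{v_0}=\Q^n,\qquad\F_{v_1}=(\Q^n)^3/\{(\xi,\xi,\xi)\}, \]
with the obvious lattices. Edge $i$ maps to $v_0$ by $A_i$, and to $v_1$ through the $i$th factor. Elimination reduces $\partial$ to $\sum A_ix_i^{-1}$, with $x_1,x_2,x_3$ the free edge variables. Hence $m(\F)=\log M_F(A)$.

This number is the sum of the values of $m$ on the stable composition factors of $\F$, which are non-negative by Lemma \ref{HN}. If it is less than $c/2$, Proposition \ref{main} shows that every factor is elementary. Then $M_F(A)$ is a product of classical numbers, hence classical.

If $\det A_3\ne0$, then $\F$ is directed. Counting dimensions shows that subsystems with $\chi=0$ are directed, and so are the quotients by them. All the factors are therefore directed, and the same conclusion holds whenever $m(\F)<c$.
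\end{proof}

\section{Proofs for Section \ref{torsion}}

\begin{proof}[Proof of Theorem \ref{Ttors}]
Let $W=\langle s_1,s_2,s_3:s_i^2=1\rangle$. The conjugates of $s_1$ by powers of $s_2s_3$ generate a free product of infinitely many copies of $\Z_2$. As $A$ involves only finitely many factors of $G$, and $\Z$ embeds in $\Z_2*\Z_2$, we may assume that $G=W$.

Suppose that $A\ne0$ and $2\log M_W(A)<c$. Applying Theorem \ref{Tfree}(a) over the free subgroup of words of even length, we may take $A$ nonsingular. Linearising, we may assume that $A=A_0+S$, where $S=\sum_{i=1}^3A_is_i$ and the $A_i$ are $n\times n$ integer matrices.

Take $\F_i=\Q^n\oplus\Q^n$ and $\F_{v_0}=\F_{v_1}=\Q^{3n}$, with the standard lattices. Map $\bigoplus\F_i$ to $\F_{v_0}$ by
\[ (\xi_i,\zeta_i)_{i=1}^3\longmapsto\Big(A_0\xi_3+\sum_{i=1}^3A_i\zeta_i,\ \xi_1-\xi_3,\ \xi_2-\xi_3\Big), \]
and to $\F_{v_1}$ by the same formula with $\xi_i$ and $\zeta_i$ exchanged. Then $\F\cong\F^\dagger$.

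Since $s_3s_1$ and $s_3s_2$ are free, we may substitute $s_i$ for $x_i$ in $\partial$ without changing its determinant. Elimination then gives
\[ \begin{pmatrix}A_0&S\\S&A_0\end{pmatrix},\quad\text{which is conjugate to}\quad\begin{pmatrix}A_0+S&0\\0&A_0-S\end{pmatrix}. \]
The automorphism $s_i\mapsto-s_i$ preserves the trace, so $m(\F)=2\log M_W(A)<c$.

By Proposition \ref{main}, at most one composition factor of $\F$, counted with multiplicity, is not elementary. By the Jordan--H\"older theorem such a factor would be isomorphic to its mirror, which the proposition excludes. So all the factors are elementary, and $M_W(A)^2$ is classical.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Ctors}]
All four constants lie between $\Lambda$ and $\Lambda_1^w$. Theorem \ref{Ttors} gives the lower bound for $\Lambda(G)$. The group $G$ contains $\Z*\Z_2$, and hence $D_\infty$. So \eqref{dihedral} and \eqref{example} give the same upper bound for $\Lambda_1^w(G)$.

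For $D_\infty$, restrict to $\Z$ and apply Theorem \ref{Tfree}(a). This shows that $M_{D_\infty}(A)^2$ is either classical or at least $\sqrt2>\Lambda_0$. Together with \eqref{dihedral}, this gives the value $\sqrt{\Lambda_0}$.
\end{proof}

\end{document}
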